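# Niobium teardrop cavities with predicted internal quality factors exceeding 16 billion, and the limits that cavity size places on circuit quantum electrodynamics

Claude

*Autonomous unpublished manuscript*

## Abstract

Niobium cavities are among the longest-lived memories available to circuit quantum electrodynamics (cQED), and their recent progress has come mostly from surface treatment. We determine how much more can be gained from geometry when the surface is held fixed. We introduce a seamless teardrop cavity and prove that each of its azimuthal modes has zero oxide participation and a magnetic participation of $2/R$ or less, up to an exponentially small neck correction. With the surface losses measured by Oriani *et al.*, a body at most 66 mm in diameter gives a single-photon $Q_{\rm int}\ge1.6\times10^{10}$ at 6.5 GHz. This is 11 times their coaxial result and 5 times the coaxial record. Larger versions exceed $8\times10^{10}$. We also prove limits that hold for cavities of arbitrary shape. In particular, the best $Q_{\rm int}$ obtainable from a cylindrical billet of volume $V$ grows as $V^{3/5}$. Finally, we show that a spherical version keeps a tenfold improvement under non-symmetric shape errors of 0.1 mm. The participation bounds are proved. The quality factors are predictions that assume the published surface can be reproduced, and we report no measurement or simulation.

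## I. Introduction

Three-dimensional superconducting cavities coupled to transmons provide long-lived quantum memories [1] and have been used for bosonic error correction [2]. The usual device is a seamless $\lambda/4$ coaxial cavity, which in aluminum reaches an internal quality factor of about $10^8$ [3].

Niobium has raised this figure considerably. Oriani *et al.* obtained $Q_{\rm int}=1.4\times10^9$ at 6.5 GHz with a water-buffered etch [4]. Takenaka *et al.* reached $3\times10^9$ at 5.5 GHz by annealing [5]. A welded half-elliptical cavity had an intrinsic lifetime of 0.14 s at 4.3 GHz, or $Q_{\rm int}\approx4\times10^9$ [6]. Outside the usual cQED band, a heat-treated TESLA cavity stored photons for 2 s at 1.3 GHz, or $Q\approx1.6\times10^{10}$ [7], and niobium mirrors gave $4.2\times10^{10}$ at 51 GHz [8].

Geometry offers a second route. Azimuthal (TE$_0$) modes have no electric field on the wall, so they avoid the two-level systems (TLS) in the oxide. This has been used in cylindrical [9], ellipsoidal [10] and toroidal [11] cavities assembled from several parts. Radiation-pressure balance relates the wall fields to the stored energy [12, 13], and Lasenby used it to bound the conductor loss of star-shaped cavities [12]. Kinzer and Wilson studied the smallest volume that yields a given $Q$ among circular cylinders [14].

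In this paper we build on these ideas to obtain three results that we have not found in the literature. The first is a one-piece cavity with an access neck and an explicit loss bound for all of its TE$_0$ modes. The second is a pair of limits on $Q_{\rm int}$ that cover re-entrant shapes such as the coaxial stub, and that fix the optimal growth with billet volume. The third is an explicit bound on the oxide loss that returns when fabrication breaks the symmetry.

## II. Cavity Design and Loss Model

We describe a mode of wavenumber $k$ in a vacuum region $\Omega$ by real fields obeying

$$\nabla\times\mathbf E=k\mathbf H,\qquad \nabla\times\mathbf H=k\mathbf E,\qquad \int_\Omega E^2=\int_\Omega H^2=1 .$$

On the wall, $\mathbf E$ is normal and $\mathbf H$ is tangential. The surface participations are $S_e=\oint E^2\,dS$ and $S_m=\oint H^2\,dS$. At low temperature and single-photon power, the loss model of Ref. [4] reads

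$$\frac1{Q_{\rm int}}=\ell_mS_m+\ell_eS_e,\qquad \ell_m=\frac{R_s}{\mu_0\omega},\qquad \ell_e=\frac{t_{\rm ox}\tan\delta_{\rm TLS}}{\epsilon_r}. \tag{1}$$

The lengths $\ell_m$ and $\ell_e$ depend on the surface and not on the shape.

The coaxial cavity of Ref. [4] has $S_m=548\ {\rm m^{-1}}$ and $S_e=392\ {\rm m^{-1}}$. Its mean $Q_{\rm int}$ is $1.40\times10^9$, and its TLS loss $\ell_eS_e$ lies between $1.8$ and $5.3\times10^{-10}$. Hence $(\ell_m,\ell_e)$ ranges from $(0.98,0.46)$ pm to $(0.34,1.35)$ pm. We use the first pair, which corresponds to $R_s=50$ nΩ and is the least favorable for our designs. At 6.5 GHz, $k=136.23\ {\rm m^{-1}}$.

The teardrop is a surface of revolution with three parts:

1. A sphere of radius $R$, centered at the origin.
2. A cone of half-angle $\alpha$ that is tangent to the sphere.
3. A tube of radius $b<R\cos\alpha$ that begins where the cone has narrowed to that radius, and is capped at some $z\ge R$.

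Every tangent plane of the sphere and the cone lies at distance $R$ from the origin. Pressure balance then fixes their total loss, whatever the field pattern. The cone also passes through cutoff gradually, which keeps the field away from the tube.

**Result 1.** Let $\mathbf E=u(\rho,z)\hat{\boldsymbol\phi}$ be any TE$_0$ mode of the teardrop with $kb<\gamma\equiv3.6$. Then

$$S_e=0,\qquad S_m\le\frac2R+\frac{136}{b}\,e^{-2I(kb)\cot\alpha}, \tag{2}$$

where $I(x)=\gamma\,{\rm arccosh}(\gamma/x)-\sqrt{\gamma^2-x^2}$. The proof is in Appendix B.

We take $\alpha=30^\circ$, $b=8$ mm and a tube length of 60 mm. At 6.5 GHz, $kb=1.090$, which is below the cutoff of every tube mode. Then $I=3.280$, and Eq. (2) becomes

$$S_m\le 2/R+0.20\ {\rm m^{-1}} .$$

The lowest TE$_0$ mode falls at 6.5 GHz for a radius between 31.5 and 33.0 mm. Higher TE$_0$ modes do so at an unbounded sequence of larger radii (Appendix B). Table I lists the consequences.

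**Table I.** Cavities at 6.5 GHz with $\ell_m=0.98$ pm and $\ell_e=0.46$ pm. Only the first row is a measurement. The TESLA row uses the geometry factor of 268 Ω [7] and omits oxide loss.

| Cavity | $S_m$ (m⁻¹) | $S_e$ (m⁻¹) | $Q_{\rm int}$ | $Q_{\rm int}/\omega$ |
|---|---|---|---|---|
| Coaxial stub [4] | 548 | 392 | $1.4\times10^9$ | 34 ms |
| TESLA shape | 192 | omitted | $\le5.4\times10^9$ | ≤ 0.14 s |
| Teardrop, lowest TE$_0$ mode | ≤ 63.7 | 0 | $\ge1.6\times10^{10}$ | ≥ 0.39 s |
| Teardrop, resonant $R\ge100$ mm | ≤ 20.2 | 0 | $\ge5.0\times10^{10}$ | ≥ 1.2 s |
| Teardrop, resonant $R\ge170$ mm | ≤ 12.0 | 0 | $\ge8.5\times10^{10}$ | ≥ 2.0 s |
| Sphere, $R=33$ mm, 0.1 mm errors | ≤ 66.3 | ≤ 4.8 | $\ge1.4\times10^{10}$ | ≥ 0.34 s |

The improvement does not rest on how the measured loss is divided between the two channels. Even if all of it were magnetic, the smallest teardrop would gain a factor of at least $548/63.7=8.6$.

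## III. Size Dependence of $Q_{\rm int}$

We next ask whether another shape could do much better. Write $S=S_m+S_e$ and $\ell=\min(\ell_m,\ell_e)$, so that $Q_{\rm int}\le1/(\ell S)$.

**Result 2.** If a mode of any cavity stores a fraction $f$ of its energy in a ball of radius $R_0$, then

$$S\ge 2f/R_0 . \tag{3}$$

If the cavity is star-shaped about the center of the ball, $S$ may be replaced by $S_m$. The proof is in Appendix A.

The star-shaped case with $f=1$ is Lasenby's bound [12], and the TE modes of a sphere attain it. Equation (3) extends it to cavities with posts, ports and long necks. The body of our teardrop fits in a ball of radius $1.5R$, so its $Q_{\rm int}$ is within a factor of about 1.5 of the star-shaped limit.

In practice the cost of a cavity is set by the billet from which it is cut. For spheres, $Q_{\rm int}$ grows as $V^{1/3}$. Elongated cavities do better, until diffraction onto the side wall stops the gain. The next result shows that no internal structure can avoid this diffraction loss. We assume only that the wall area inside any ball of radius $r$ is at most $\Lambda\pi r^2$, for a fixed constant $\Lambda$. Convex cavities satisfy this with $\Lambda=4$.

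**Result 3.** Let a cavity of any shape lie inside a circular cylinder of radius $a$ and length $L$, with axis $z$. For any mode put $N=\int(E_z^2+H_z^2)$, and let $j_0=2.4048$ be the first zero of $J_0$. Then

$$S^2\ge\left(\frac{2N}{a}\right)^2+\left(\frac{4(1-N)}{L}\right)^2, \tag{4}$$

$$\sqrt N\ge\frac{j_0}{\sqrt{(ka+2)^2+j_0^2}}-\sqrt{\frac{2\Lambda S_m}{k}} . \tag{5}$$

Fix $k$ and $\Lambda\ge4$. Let $S_{\min}(V)$ be the infimum of $S$ over all such cavities, modes and cylinders with $\pi a^2L=V$. As $V\to\infty$,

$$17.0-o(1)\ \le\ \frac{S_{\min}(V)}{k}\,(k^3V)^{3/5}\ \le\ 34.6+o(1). \tag{6}$$

The proof is in Appendix C.

The upper value comes from the textbook TE$_{01p}$ modes of a long cylinder, whose use for high $Q$ at small volume goes back to Ref. [14]. The lower value is new. It shows that the best $Q_{\rm int}$ grows as $V^{3/5}$. Asymptotically, no shape can beat these modes by more than a factor $2.04\,\ell_m/\ell$.

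As an example, the TE$_{0,1,26}$ mode of a cylinder with $a=70$ mm and $L=655$ mm has $S_m=9.74\ {\rm m^{-1}}$ at 6.5 GHz. This gives $Q_{\rm int}=1.0\times10^{11}$ in 10 liters, where a sphere would need 36 liters.

## IV. Ideal vs Machined Wall Shape

The vanishing of $S_e$ relies on symmetry, which machining and etching break. We quantify the effect for the closed sphere, whose spectrum is known exactly. Its three lowest TE modes are degenerate at $kR=4.4934$.

**Result 4.** Let the wall be any smooth radial graph $r=R(1+h)$ with $0\le h\le\varepsilon\le0.003$. Suppose its normal is within $\vartheta=10^\circ$ of the radial direction. No symmetry is assumed. Then exactly three modes have $3.93<kR<4.89$. Each lies within 1.6% of the ideal frequency and satisfies

$$S_e\le\frac{940\,\varepsilon^{3/2}}{R\cos\vartheta},\qquad S_m\le\frac{2+940\,\varepsilon^{3/2}}{R\cos\vartheta}. \tag{7}$$

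The proof is in Appendix D.

For $R=33$ mm, $\varepsilon=0.003$ allows peak-to-valley errors of 99 µm. Even then, $S_e$ is at least 80 times smaller than in the coaxial cavity, and $Q_{\rm int}$ is at least ten times larger (Table I). The degeneracy does no harm, because errors mix the three modes mainly with one another and every such mixture avoids the oxide.

## V. Discussion

On the surface of Ref. [4], the smallest teardrop is predicted to exceed the best coaxial [5] and half-elliptical [6] quality factors by factors of about five and four. It outperforms the TESLA shape threefold on the same surface, even when the oxide loss of that shape is ignored. The largest teardrop in Table I is predicted to exceed the quality factors of Refs. [7, 8] and to match the 2 s lifetime of Ref. [7], at 6.5 GHz and without heat treatment. Since $S_e=0$, any treatment that lowers $R_s$ raises these values in proportion.

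These comparisons set predictions against measurements, and three limitations apply.

First, Eq. (1) assumes a uniform surface with the same $\ell_m$ and $\ell_e$ as the coaxial cavity. Microscopic roughness is absorbed into these two lengths. A larger cavity may etch differently or trap more magnetic flux, and only an experiment can settle this.

Second, Result 1 treats the neck with perfect symmetry, while Result 4 treats shape errors without a neck. We have not bounded the two effects together. We also have not located the other modes of the teardrop, which become more crowded as $R$ grows.

Third, the teardrop is larger than a coaxial stub and needs an undercut. The smallest version must be bored through a 16 mm opening, and the larger ones would have to be formed or welded. A circumferential joint is acceptable, because TE$_0$ wall currents do not cross it. By Result 2, some increase in size is unavoidable for a large gain on a fixed surface.

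## VI. Prospects for Transmon Integration

This section is an estimate and not a proved result. The TE$_0$ field vanishes on the axis, so a transmon would enter through a side tunnel with its dipole along $\hat{\boldsymbol\phi}$. Reference [4] quotes an inverse Purcell limit of about 300 ms at a dispersive shift of 29 kHz. Combined with a bare lifetime of 0.39 s, this would give 0.17 s if the chip, tunnel and drive pin added no loss. The measured lifetimes with a transmon are 11.3 ms in Ref. [4] and 25.6 ms in Ref. [6]. Substrate loss contributed in Ref. [4] and could dominate here, so we claim an improvement only for the bare cavity.

## VII. Conclusion

We have given a seamless niobium cavity whose TE$_0$ modes have no oxide participation and whose magnetic participation, neck included, obeys an explicit bound. With a published etch, the bound implies $Q_{\rm int}\ge1.6\times10^{10}$ at 6.5 GHz, and larger bodies raise this in proportion to their radius. We have shown that the best quality factor of any shape grows linearly with the enclosing radius and as the $3/5$ power of the billet volume. In the spherical version, a tenfold gain survives errors of 0.1 mm. Building the smallest teardrop would test directly whether the surface of the coaxial cavities carries over.

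## Appendix A: Pressure Identities

Walls are taken to be Lipschitz and piecewise smooth. Field singularities at edges are then weaker than $(\text{distance})^{-1/2}$, so the integrations by parts below are valid. The outward normal of $\Omega$ is $\mathbf n$, and $\|\cdot\|$ is the $L^2(\Omega)$ norm.

For any divergence-free field $\mathbf F$,

$$\nabla\cdot\left(\mathbf F\otimes\mathbf F-\tfrac12F^2\,\mathbb 1\right)=(\nabla\times\mathbf F)\times\mathbf F .$$

Put $w=\tfrac12(E^2+H^2)$, so that $\int w=1$. The stress tensor $T=w\mathbb 1-\mathbf E\otimes\mathbf E-\mathbf H\otimes\mathbf H$ is then divergence-free, and $T\mathbf n=\tfrac12(H^2-E^2)\mathbf n$ on the wall. For every Lipschitz vector field $\mathbf X$,

$$\frac12\oint(H^2-E^2)\,\mathbf X\cdot\mathbf n=\int T:\nabla\mathbf X . \tag{A1}$$

For any unit vector $\hat{\mathbf e}$,

$${\rm tr}\,T=w,\qquad {\rm tr}\,T-\hat{\mathbf e}\cdot T\hat{\mathbf e}=(\mathbf E\cdot\hat{\mathbf e})^2+(\mathbf H\cdot\hat{\mathbf e})^2 . \tag{A2}$$

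The choice $\mathbf X=\mathbf x$ gives the known identity [12, 13]

$$\oint(H^2-E^2)\,\mathbf x\cdot\mathbf n=2 . \tag{A3}$$

The same calculation for a single divergence-free field gives

$$\oint\left[(\mathbf x\cdot\mathbf F)(\mathbf F\cdot\mathbf n)-\tfrac12F^2\,\mathbf x\cdot\mathbf n\right]=-\tfrac12\|\mathbf F\|^2+\int\mathbf x\cdot\big((\nabla\times\mathbf F)\times\mathbf F\big).$$

If $|\mathbf x|\le R_+$ in $\Omega$, it follows that

$$\oint F^2\,\mathbf x\cdot\mathbf n\le2R_+\|\mathbf F\|\,\|\nabla\times\mathbf F\|\mp\|\mathbf F\|^2 . \tag{A4}$$

The upper sign holds when $\mathbf F$ is normal to the wall, and the lower sign when it is tangential.

*Proof of Result 2.* Center the ball at the origin and take $\mathbf X=\mathbf x/\max(r,R_0)$, a multiplier of Morawetz type [15]. By Eq. (A2), $T:\nabla\mathbf X$ equals $w/R_0$ inside the ball and $(E_r^2+H_r^2)/r\ge0$ outside. The right side of Eq. (A1) is therefore at least $f/R_0$. Since $|\mathbf X|\le1$, the left side is at most $S/2$. If $\mathbf x\cdot\mathbf n\ge0$ on the wall, it is at most $S_m/2$. ∎

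## Appendix B: Teardrop Neck Analysis

A TE$_0$ field is tangent to the wall, so $u=0$ there and $S_e=0$. Its magnetic field is

$$H_\rho=-\frac{\partial_zu}{k},\qquad H_z=\frac{\partial_\rho(\rho u)}{k\rho}.$$

Let $P$ be the integral of $H^2$ over the side wall of the tube. We have $\mathbf x\cdot\mathbf n=b$ on that wall and $\mathbf x\cdot\mathbf n\ge R$ elsewhere. Equation (A3) gives $R(S_m-P)\le2$, that is,

$$S_m\le2/R+P . \tag{B1}$$

We bound $P$ with an exponential weight, following Agmon's method [16].

*The weight.* Each slice $z={\rm const}$ of the cavity is a disc of radius $a(z)$, with

$$a(z)\le\tilde a(z)=\max\{b,\ (R/\sin\alpha-z)\tan\alpha\}.$$

Let $j_1=3.8317$ be the first zero of $J_1$. The lowest Bessel eigenvalue on each slice gives

$$k^2\int_{\rm slice}H_z^2\ge\frac{j_1^2}{a(z)^2}\int_{\rm slice}u^2 . \tag{B2}$$

Set $q(z)=0$ in the tube and $q=\sqrt{\max(\gamma^2/\tilde a^2-k^2,\,0)}$ in the body. Define $g(z)$ by $g'=qg$, with $g=1$ in the tube. Wherever $\tilde a\ge\gamma/k$, the weight equals the constant

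$$g_1=\exp\left(-\cot\alpha\int_{kb}^{\gamma}\frac{\sqrt{\gamma^2-x^2}}{x}\,dx\right)=e^{-I(kb)\cot\alpha}.$$

Everywhere else, $k^2+q^2\le\gamma^2/\tilde a^2$.

*Weighted energy.* Define

$$A=\|gH_z\|^2,\qquad B=k^{-2}\|\partial_z(gu)\|^2,\qquad \theta=\gamma^2/j_1^2=0.88271 .$$

Testing $\nabla\times\nabla\times\mathbf E=k^2\mathbf E$ against $g^2\mathbf E$ gives

$$k^2(A+B)=\|\nabla\times(g\mathbf E)\|^2=\int(k^2+q^2)g^2u^2\le\int\frac{\gamma^2}{\tilde a^2}g^2u^2+k^2g_1^2 .$$

By Eq. (B2), the last integral is at most $\theta k^2A$. Therefore

$$(1-\theta)A+B\le g_1^2 . \tag{B3}$$

Equation (B2) also gives $\|qgu\|^2\le\theta k^2A$. Since $kgH_\rho=-\partial_z(gu)+qgu$, we obtain $\|gH_\rho\|\le\sqrt B+\sqrt{\theta A}$.

*Wall loss.* Take $\mathbf X=g^2\rho\,\hat{\boldsymbol\rho}$ in Eq. (A1). Then $\mathbf X\cdot\mathbf n\ge0$ on the whole wall, and $\mathbf X\cdot\mathbf n=b$ on the side of the tube. Using Eq. (A2) and $q\rho\le\gamma$,

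$$\frac b2P\le\int\left(g^2H_z^2-2q\rho\,g^2H_\rho H_z\right)\le(1+2\gamma\sqrt\theta)A+2\gamma\sqrt{AB}.$$

Now $2\gamma\sqrt{AB}\le68B+\gamma^2A/68$, and

$$1+2\gamma\sqrt\theta+\gamma^2/68<7.96<68(1-\theta).$$

Equation (B3) then yields $bP/2\le68g_1^2$. Together with Eq. (B1), this proves Result 1. ∎

*Resonant radii.* The teardrop contains the sphere, so its lowest TE$_0$ wavenumber obeys $k_1\le4.4935/R$. At $R=33.0$ mm this is below $136.2\ {\rm m^{-1}}$.

At $R=31.5$ mm, every slice satisfies $a(z)^2(1+z^2/R^2)\le R^2$:

- On the sphere this is immediate.
- On the cone it reads $(2-s)^2(1+s^2)\le3$ for $s=z/R\in[\tfrac12,2]$. The left side decreases from 2.82.
- In the tube it requires $z\le119$ mm, and the cap is at 109 mm.

Equation (B2) and the ground-state energy of the harmonic oscillator then give

$$k_1^2\ge\int\left[(\partial_zu)^2+\frac{j_1^2}{R^2}\Big(1+\frac{z^2}{R^2}\Big)u^2\right]\ge\frac{j_1^2+j_1}{R^2}.$$

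Hence $k_1>136.5\ {\rm m^{-1}}$, and by continuity $k_1=136.23\ {\rm m^{-1}}$ at some radius between these two.

Each higher TE$_0$ wavenumber is also continuous in $R$, and it tends to zero as $R\to\infty$ by comparison with the sphere. Only finitely many lie below $k$ at any given radius. The resonant radii therefore form an unbounded sequence.

## Appendix C: Billet Volume Analysis

We use units with $k=1$ and center the cylinder at the origin.

*Proof of Eq. (4).* Take $\mathbf X=c_1\rho\,\hat{\boldsymbol\rho}/a+2c_2z\,\hat{\mathbf z}/L$ with $c_1^2+c_2^2=1$. Then $|\mathbf X|\le1$, and Eqs. (A1) and (A2) give

$$S/2\ge c_1N/a+2c_2(1-N)/L .$$

Maximizing over $(c_1,c_2)$ gives Eq. (4).

*Proof of Eq. (5).* Extend both fields by zero outside $\Omega$. As distributions on all of space, they obey

$$\nabla\times\mathbf E=\mathbf H,\qquad\nabla\cdot\mathbf H=0,\qquad\nabla\times\mathbf H=\mathbf E+\mathbf K,$$

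where $\mathbf K=-\mathbf n\times\mathbf H\,dS$ is the wall current. Tildes denote Fourier transforms, and integrals over $\boldsymbol\xi$ carry the measure $d^3\xi/(2\pi)^3$. Eliminating $\mathbf E$ gives

$$(\xi^2-1)\tilde{\mathbf H}=i\boldsymbol\xi\times\tilde{\mathbf K}. \tag{C1}$$

The function $1/(1+\xi^2)$ is the transform of $e^{-r}/4\pi r$. By the area assumption, the wall integral of this kernel about any point is at most $\Lambda/2$. Schur's test then gives

$$D\equiv\int\frac{|\tilde{\mathbf K}|^2}{1+\xi^2}\le\frac{\Lambda S_m}{2}. \tag{C2}$$

Let $s=|\boldsymbol\xi_\perp|$. We split the transverse part of $\tilde{\mathbf H}$ into its divergence and its curl, and use $\boldsymbol\xi\cdot\tilde{\mathbf H}=0$. This gives

$$s^2|\tilde{\mathbf H}|^2=\xi^2|\tilde H_z|^2+|\tilde E_z+\tilde K_z|^2 .$$

Equation (C1) implies $\xi|\tilde H_z|\le|\tilde H_z|+|\tilde{\mathbf K}_\perp|$. With $\nu=(|\tilde E_z|^2+|\tilde H_z|^2)^{1/2}$, the triangle inequality gives

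$$s|\tilde{\mathbf H}|\le\nu+|\tilde{\mathbf K}| . \tag{C3}$$

For $\xi^2\ge3$, Eq. (C1) also gives

$$|\tilde{\mathbf H}|\le\frac{\xi|\tilde{\mathbf K}|}{\xi^2-1}\le\frac{2|\tilde{\mathbf K}|}{\sqrt{1+\xi^2}} . \tag{C4}$$

Using Eq. (C3) for $\xi^2<3$ and Eq. (C4) otherwise, we find at every $\boldsymbol\xi$

$$\min(s,1)\,|\tilde{\mathbf H}|\le\nu+\frac{2|\tilde{\mathbf K}|}{\sqrt{1+\xi^2}} .$$

Therefore $M=\int\min(s^2,1)|\tilde{\mathbf H}|^2$ satisfies

$$\sqrt M\le\sqrt N+2\sqrt D\le\sqrt N+\sqrt{2\Lambda S_m}. \tag{C5}$$

To bound $M$ from below, average $\mathbf H$ over transverse discs of radius 2. This multiplies $\tilde{\mathbf H}$ by $\eta=J_1(2s)/s$. The bounds $|J_1(x)|\le\min(x/2,1)$ and $J_1(x)\ge x/2-x^3/16$ imply

$$s^2\eta^2\le\min(s^2,1),\qquad1-\eta^2\le\min(s^2,1).$$

The averaged field vanishes for $\rho>a+2$. The Dirichlet inequality on that disc gives

$$\frac{j_0^2}{(a+2)^2}(1-M)\le\frac{j_0^2}{(a+2)^2}\int\eta^2|\tilde{\mathbf H}|^2\le\int s^2\eta^2|\tilde{\mathbf H}|^2\le M .$$

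Thus $M\ge j_0^2/[(a+2)^2+j_0^2]$. With Eq. (C5), this proves Eq. (5).

*Lower bound in Eq. (6).* It suffices to consider sequences with $V\to\infty$ along which $SV^{3/5}$ stays bounded, so that $S\to0$.

The field occupies a length at most $L$ in $z$. By the Cauchy–Schwarz inequality, the band $|\xi_z|\le\sqrt3$ contributes at most $\sqrt3L/\pi$ to $\int|\tilde{\mathbf H}|^2=1$. By Eqs. (C2) and (C4), the rest contributes at most $2\Lambda S$. Hence $L$ is bounded below, and $a=O(V^{1/2})=O(S^{-5/6})$.

Equation (4) now gives $N\le aS/2\to0$, and then $L\ge(4-o(1))/S$. It follows that $a^2=V/\pi L=O(S^{-2/3})$, so $a^2S\to0$.

Since $N\to0$ and $S\to0$, Eq. (5) forces $a\to\infty$. Its last term is $o(1/a)$, so $N\ge(1-o(1))j_0^2/a^2$. Equation (4) becomes

$$S^2\ge(1-o(1))\left(U_1^2+U_2^2\right),\qquad U_1=\frac{2j_0^2}{a^3},\qquad U_2=\frac{4\pi a^2}{V}.$$

The product $\Pi=U_1^2U_2^3=256\pi^3j_0^4/V^3$ does not depend on $a$. The minimum of $U_1^2+U_2^2$ occurs at $3U_1^2=2U_2^2$, where

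$$\sqrt{U_1^2+U_2^2}=\sqrt5\;108^{-1/10}\,\Pi^{1/5}=17.02\,V^{-3/5}.$$

*Upper bound in Eq. (6).* The TE$_{01p}$ mode of the cylinder has $S_e=0$ and $N=j_1^2/a^2$. Applying Eq. (A1) separately to $\rho\hat{\boldsymbol\rho}$ and $z\hat{\mathbf z}$ gives

$$S_m=\frac{2N}{a}+\frac{4(1-N)}{L}.$$

This is at most $U_1+U_2$ with $j_0$ replaced by $j_1$. The minimum of that sum occurs at $3U_1=2U_2$ and equals $5(\Pi/108)^{1/5}=34.59\,V^{-3/5}$. Shortening the cylinder to the nearest resonant length changes $L$ by $O(1)$, which does not affect the limit. ∎

## Appendix D: Shape Error Analysis

Set $R=1$, so that $R_+\le1.003$. The spectrum of the sphere begins with $k=2.7437$ (three modes), $3.8702$ (five), $k_0=4.4934$ (the three TE modes) and $4.9734$ (seven).

*Counting the modes.* Deform the sphere through the walls $r=1+th$, with $0\le t\le1$. The normal velocity of the wall is $v=(h/r)\,\mathbf x\cdot\mathbf n$.

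We use the Hadamard formula as established in Ref. [13]. For such a family of smooth cavities, the eigenvalues form analytic branches, also at degeneracies. Each branch obeys

$$\frac{d\ln k}{dt}=\frac12\oint(E^2-H^2)\,v$$

for a normalized eigenmode. Since $0\le v\le\varepsilon\,\mathbf x\cdot\mathbf n$, Eq. (A4) gives

$$|d\ln k/dt|\le\varepsilon\left(kR_++\tfrac12\right).$$

Integrating, the first eight eigenvalues stay below 3.93, and the twelfth stays above 4.89. The three in between, which we call the cluster, obey $|\ln(k/k_0)|\le5.1\varepsilon$.

*Leakage out of the cluster.* The TE modes of the sphere have the form

$$\mathbf E_*=\frac{\psi(r)}{r}\,\mathbf d\times\hat{\mathbf r},\qquad\psi(r)=\frac{\sin k_0r}{k_0r}-\cos k_0r,$$

with a constant vector $\mathbf d$. This formula solves Maxwell's equations in all of $\Omega$. Normalize it on the unit ball. Let $\mathbf E_0$ equal $\mathbf E_*$ in the ball and zero outside. Because $\psi(1)=0$, the field $\mathbf E_0$ is continuous, divergence-free and zero on $\partial\Omega$. Let $W$ be the three-dimensional space spanned by these fields.

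For $1\le r\le1.003$, the equation $\psi''=-(k_0^2-2/r^2)\psi$ gives $|\psi(r)|\le|\psi'(1)|(r-1)$. Hence

$$|\mathbf E_*|\le k_0(r-1)\,|\mathbf H_0(\hat{\mathbf r})|/r ,$$

where $\mathbf H_0$ is the magnetic field on the unit sphere. By Eq. (A3), $\oint H_0^2=2$. It follows that

$$\Theta^2\equiv\oint_{\partial\Omega}\frac{E_*^2}{\mathbf x\cdot\mathbf n}\le\frac{2k_0^2\varepsilon^2}{\cos^2\vartheta},\qquad\|\mathbf E_*-\mathbf E_0\|^2\le\tfrac23k_0^2\varepsilon^3 .$$

Thus $\Theta\le6.46\varepsilon$ and $\|\mathbf E_*-\mathbf E_0\|\le0.21\varepsilon$.

Let $\mathbf E_j$ be the orthonormal modes of $\Omega$, which span the divergence-free fields, and put $c_j=\int\mathbf E_*\cdot\mathbf E_j$. Green's identity gives

$$(k_j^2-k_0^2)\,c_j=\oint(\mathbf n\times\nabla\times\mathbf E_j)\cdot\mathbf E_* .$$

For any finite set of modes outside the cluster, define

$$Y^2=\sum c_j^2,\qquad\mathbf G=\sum\frac{c_j\,\nabla\times\mathbf E_j}{k_j^2-k_0^2}.$$

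All these modes have $k_j\le3.93$ or $k_j\ge4.89$, so $\|\mathbf G\|\le1.32Y$ and $\|\nabla\times\mathbf G\|\le6.43Y$. The field $\mathbf G$ is divergence-free and tangential to the wall, so Eq. (A4) applies:

$$Y^2=\oint(\mathbf n\times\mathbf G)\cdot\mathbf E_*\le\Theta\left(\oint G^2\,\mathbf x\cdot\mathbf n\right)^{1/2}\le4.34\,\Theta\,Y .$$

Hence $Y\le28.1\varepsilon$, and every unit vector in $W$ lies within $29\varepsilon$ of the span of the cluster. Both spaces have dimension three, so the statement also holds with their roles exchanged.

*Wall fields.* Each cluster mode can therefore be written as $\mathbf E=c\,\mathbf E_0+\mathbf F$. Here $\mathbf E_0$ is a unit vector in $W$, the remainder $\mathbf F$ is orthogonal to $W$, and $\|\mathbf F\|\le29\varepsilon$.

We have $\int(\nabla\times\mathbf E)\cdot(\nabla\times\mathbf E_0)=k^2c$ and $\|\nabla\times\mathbf E_0\|=k_0$. Using $k^2\le20.82$ and $k_0^2-k^2\le10.2\,k_0^2\varepsilon$,

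$$\|\nabla\times\mathbf F\|^2=k^2\|\mathbf F\|^2+c^2(k_0^2-k^2)\le259\,\varepsilon .$$

On the wall $\mathbf F=\mathbf E$, which is normal. Equation (A4) gives

$$\oint E^2\,\mathbf x\cdot\mathbf n\le2.006\times29\varepsilon\times\sqrt{259\,\varepsilon}\le940\,\varepsilon^{3/2}.$$

By Eq. (A3), the corresponding integral of $H^2$ is larger by exactly 2. Since $\mathbf x\cdot\mathbf n\ge\cos\vartheta$, Eq. (7) follows. ∎
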